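\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{K3 surfaces dominated by Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K3 surface with a Shioda--Inose structure both dominates and is dominated by a Kummer surface. The K3 surfaces which dominate a Kummer surface were classified by Ma, and we study the opposite direction. We determine exactly which K3 surfaces can be reached from a Kummer surface by symplectic quotients, for arbitrary finite groups, and by maps to Jacobian fibrations. We reach further surfaces, in which infinitely many primes play a role, by means of complex multiplication on Tate--Shafarevich groups. This gives new positive cases of a question of Shafarevich. We also show that some K3 surfaces which dominate a Kummer surface cannot be reached from one by any composition of Galois covers and maps preserving genus one fibrations.
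\end{abstract}
\maketitle

\section*{Introduction}

All the surfaces in this paper are complex and projective. A dominant rational map $Y\dra X$ of K3 surfaces identifies the rational transcendental Hodge structures of $Y$ and $X$, up to a scaling of the intersection form. Shafarevich asked whether every pair of K3 surfaces with such an identification is related by a dominant rational map \cite[Question 1.1]{N3}. Algebraic correspondences are provided by the recently announced proof of the Hodge conjecture for products of K3 surfaces \cite{OA}, but they do not give maps. The preprint \cite{Ch} would imply a negative answer for very general K3 surfaces, although its main statement is listed as an open problem in \cite{JS}.

The positive results come from Abelian surfaces. The answer is yes in Picard number 20, by Shioda and Inose \cite{SI}, \cite{I}, and in Picard number 19, see \cite{N3}. Morrison \cite{Mo} showed that a K3 surface $X$ whose transcendental lattice $T_X$ embeds primitively in $U^{\oplus 3}$ is a rational double cover of a Kummer surface. Shioda \cite{Sh}, for products of elliptic curves, and Ma \cite{Ma}, in general, showed that such an $X$ is also a quotient of the same Kummer surface. Nikulin \cite{N3} studied compositions of double covers, which remove all the restrictions at the prime 2. Garbagnati and Prieto Monta\~nez \cite{GP} introduced an analogue of Morrison's construction for automorphisms of order 3, which exists in Picard number at least 19.

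Ma also proved that $X$ dominates a Kummer surface if and only if $T_X\otimes\Q$ embeds in $U^{\oplus3}\otimes \Q$, and that Shafarevich's question has a positive answer whenever the target is dominated by a Kummer surface. For the K3 surfaces isogenous to Abelian surfaces, the problem is therefore to decide which ones are dominated by a Kummer surface. The open cases have Picard number 17 or 18.

We consider the following constructions. A dominant rational map $f:Y\dra X$ of K3 surfaces is \emph{Galois} if the extension $\C(Y)/\C(X)$ is Galois. It is \emph{fibred} if it sends the general fibre of some genus one fibration on $Y$ to a fibre of a genus one fibration on $X$. The simplest fibred maps are the \emph{Jacobian maps}, which go from a genus one fibration to its Jacobian. An \emph{elementary tower} is a composition of Galois and Jacobian maps, and a \emph{classical tower} is a composition of Galois and fibred maps. All the maps produced in the papers above are of these kinds, or come from isogenies of Abelian surfaces.

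For an odd prime $p$ we define a condition $(C_p)$ on the lattice $T_X\otimes\Z_p$. It is empty if $\rho(X)\geq 19$, and otherwise it is given by the following table.
$$
\begin{array}{|c|c|c|c|}\hline
 &(C_3)&(C_5)&(C_p),\ p\geq 7\\ \hline
\rho(X)=18&x^2\not\equiv 0 \bmod 9\mbox{ for some }x&\mbox{contains }U(5)&\mbox{contains }U\\ \hline
\rho(X)=17&\mbox{contains }U^{\oplus2}&\mbox{contains }U^{\oplus2}&\mbox{contains }U^{\oplus2}\\ \hline
\end{array}
$$
Our results are Theorems \ref{thm: elementary}, \ref{thm: Eisenstein} and \ref{thm: large primes}, which we collect in one statement.

\begin{theorem}\label{thm: intro}
Let $X$ be a K3 surface such that $T_X\otimes\Q$ embeds in $U^{\oplus3}\otimes\Q$.
\begin{enumerate}
\item There is an elementary tower from a Kummer surface to $X$ if and only if $(C_p)$ holds for every odd prime $p$.
\item Assume that $\rho(X)=18$ and that $T_X$ has a Hodge isometry of order $3$. If $(C_p)$ holds for the odd primes $p\not\equiv 1\bmod 3$, there is a classical tower from a Kummer surface to $X$. No condition is needed at the primes $p\equiv 1\bmod 3$.
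\item Let $p\geq 29$ be a prime. Assume that $p$ is inert in each of the fields $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ which embeds in $\End_{\rm Hdg}(T_X\otimes\Q)$. If there is a classical tower from a Kummer surface to $X$, then $(C_p)$ holds.
\end{enumerate}
\end{theorem}

Together with Ma's theorem this gives new cases of Shafarevich's question.

\begin{corollary}\label{cor: Shafarevich}
Let $X$ be as in Theorem \ref{thm: intro}, and assume the conditions of {\rm (1)} or of {\rm (2)}. A K3 surface $Y$ dominates $X$ if and only if there is a Hodge isometry $T_Y\otimes\Q\simeq T_X(m)\otimes\Q$ for some integer $m>0$.
\end{corollary}

We do not settle Shafarevich's question in full, even in Picard numbers 17 and 18. The negative parts of Theorem \ref{thm: intro} concern towers, and we cannot exclude rational maps of other kinds.

In Section \ref{sec: elementary} we prove part (1). A symplectic quotient of prime order $p$ changes the transcendental lattice only at $p$, up to scaling, so the problem can be solved one prime at a time. The method and the result at $p=2$ are due to Nikulin \cite{N3}, and the use of Jacobian maps is due to Ma \cite{Ma}. Our contribution is the analysis of the odd primes. In Section \ref{sec: Eisenstein} we prove part (2). Complex multiplication on a fibration with $j=0$ acts on its torsors, and we use the resulting maps in place of symplectic quotients of order $p$, which do not exist for $p>7$. Part (3) is proved in Section \ref{sec: large}.

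Section \ref{sec: examples} applies the results to the K3 surface with transcendental lattice $T_A(n)$, where $A$ is an Abelian surface. For $n=1$ this is the Shioda--Inose partner of $A$, and for $n=2$ it is the Kummer surface. It is dominated by $A$ in the following cases, where $E$ and $F$ are non-isogenous elliptic curves, $a\geq0$ and $b,c\in\{0,1\}$.
$$
\begin{array}{|c|c|}\hline
A&n\\ \hline
\rho(A)=1&2^a\\ \hline
E\times F&2^a3^b5^c\\ \hline
E\times F,\ j(E)=0&2^a3^b5^cm,\ \ m\mbox{ any product of primes }p\equiv1\bmod 3\\ \hline
\end{array}
$$

\section{Elementary towers}\label{sec: elementary}

\subsection{Preliminaries}
We consider lattices over $\Z$ and over $\Z_\ell$, and we write $T_\ell=T\otimes\Z_\ell$. We use the following notation.
\begin{itemize}
\item $L^*$ is the dual of $L$, and $L(m)$ is $L$ with the form multiplied by $m$.
\item $U$ is the hyperbolic plane, and $A_2$, $E_8$ are positive definite. We use the same symbols after extension of scalars.
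\item A \emph{Hodge lattice} is an even lattice $T$ of signature $(2,n-2)$, $n\leq5$, with a Hodge structure of K3 type which has no nonzero integral class of type $(1,1)$.
\item $X(T)$ is the K3 surface whose transcendental lattice is the Hodge lattice $T$. It exists and is unique, by the Torelli theorem and the surjectivity of the period map, because $T$ has a unique primitive embedding in the K3 lattice \cite[Corollary 2.10]{Mo}.
\end{itemize}
We often use that $U(u)\simeq U$ over any ring in which $u$ is a unit.

\begin{lemma}\label{lem: hyperbolic}
\begin{enumerate}
\item An even lattice of rank $r$ over $\Z$ or $\Z_\ell$ embeds primitively in $U^{\oplus r}$.
\item Let $p$ be odd. A primitive sublattice of corank $c\leq r$ of $U^{\oplus r}\otimes\Z_p$ contains $U^{\oplus (r-c)}$.
\end{enumerate}
\end{lemma}
\proof (1) Let $e_i,f_i$ be the standard basis of $U^{\oplus r}$ and let $t_i$ be a basis of the lattice. Send $t_i$ to $e_i+\sum_k c_{ik}f_k$, where $c_{ik}+c_{ki}=t_i\cdot t_k$.

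(2) Modulo $p$, the orthogonal complement of the sublattice has dimension $c$. By the construction in (1) and Witt's extension theorem, it lies in a copy of $U^{\oplus c}$. So the reduction of the sublattice contains $U^{\oplus(r-c)}$, and this lifts by Hensel's lemma.\endproof

\begin{definition}
An even lattice $T$ is \emph{good at} $\ell$ if $T_\ell$ embeds primitively in $U^{\oplus3}\otimes\Z_\ell$.
\end{definition}

By Lemma \ref{lem: hyperbolic}, a lattice of rank $n\leq3$ is good at every prime. If $n\in\{4,5\}$ and $p$ is odd, then $T$ is good at $p$ if and only if $T_p$ contains $U^{\oplus(n-3)}$. Thus $(C_p)$ is equivalent to being good at $p$, except when $n=4$ and $p\in\{3,5\}$, where it is weaker. Both properties are unchanged if the form is multiplied by a $p$-adic unit, and $(C_p)$ passes to overlattices of finite index.

\begin{lemma}\label{lem: local global}
Let $L$ be an even lattice which is unique in its genus, and let $T$ be an even lattice. Assume that $T\otimes\mathbb R$ embeds in $L\otimes\mathbb R$, and that for each prime $\ell$ there is a primitive embedding $j_\ell:T_\ell\to L_\ell$. Fix a prime $p$. Then there is a primitive embedding $T\to L$ which agrees at $p$ with $j_p$, up to an isometry of $L_p$.
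\end{lemma}
\proof By the Hasse--Minkowski theorem \cite[\S66]{OM} we may assume $T\subset L\otimes\Q$. Then $T_\ell$ is a primitive sublattice of $L_\ell$ for all $\ell$ outside a finite set $\Sigma$, and we include $p$ in $\Sigma$. For $\ell\in\Sigma$, Witt's theorem gives an isometry $g_\ell$ of $L\otimes\Q_\ell$ such that $g_\ell\circ j_\ell$ is the inclusion. Let $L'\subset L\otimes\Q$ be the lattice with $L'_\ell=g_\ell L_\ell$ for $\ell\in\Sigma$ and $L'_\ell=L_\ell$ otherwise. It contains $T$ primitively. It is in the genus of $L$, hence isometric to $L$.\endproof

\subsection{Kummer surfaces and genus one fibrations}

\begin{theorem}\label{thm: recap Kummer}
\begin{enumerate}
\item {\rm (See \cite[Section 4]{Mo})} For an Abelian surface $A$, the lattice $T_A$ is primitive in $U^{\oplus3}$ and $T_{Km(A)}\simeq T_A(2)$.
\item {\rm (See \cite[Theorem 6.3]{Mo}, \cite[Theorem 2.5]{Ma})} If $T_X$ embeds primitively in $U^{\oplus3}$, there are an Abelian surface $A$ and maps $Km(A)\dra X\dra Km(A)$ of degree $2$.
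\item {\rm (See \cite[Proposition 3.1]{Ma})} If $T\subset T'$ is an inclusion of Hodge lattices of finite index, there is a composition of Jacobian maps $X(T)\dra X(T')$.
\item {\rm (See \cite[Theorem 1.1]{Ma})} If $X$ is dominated by a Kummer surface, a K3 surface $Y$ dominates $X$ if and only if there is a Hodge isometry $T_Y\otimes\Q\simeq T_X(m)\otimes\Q$ for some $m>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm: recap torsors}{\rm (See \cite[Sections 11.4, 11.5 and 16.4]{H})}
Let $J\to\PP^1$ be an elliptic K3 surface with a section. Its Tate--Shafarevich group is canonically isomorphic to ${\rm Br}(J)=\Hom(T_J,\Q/\Z)$. The torsor $J_\alpha$ with class $\alpha$ is a K3 surface with the same singular fibres as $J$, and $T_{J_\alpha}$ is Hodge isometric to $\ker\alpha$. Every genus one fibration on a K3 surface is of this form.
\end{theorem}

\subsection{Symplectic automorphisms of prime order}

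\begin{theorem}\label{thm: recap symplectic}
Let $\sigma$ be a symplectic automorphism of prime order $p$ of a K3 surface $X$, and let $Y$ be the minimal resolution of $X/\sigma$.
\begin{enumerate}
\item {\rm (See \cite{N1}, \cite[Theorem 4.1]{GS})} One has $p\leq7$, and the invariant lattice $\Lambda^{(p)}\subset H^2(X,\Z)$ is
$$
\begin{array}{ll}
\Lambda^{(2)}=U^{\oplus3}\oplus E_8(-2),&\Lambda^{(3)}=U\oplus U(3)^{\oplus2}\oplus A_2(-1)^{\oplus2},\\[2pt]
\Lambda^{(5)}=U\oplus U(5)^{\oplus2},&\Lambda^{(7)}=U(7)\oplus\left(\begin{smallmatrix}4&1\\1&2\end{smallmatrix}\right).
\end{array}
$$
\item {\rm (See \cite[Section 7]{N1})} For $p=2,3,5$, the primitive sublattice of $H^2(Y,\Z)$ spanned by the exceptional curves has discriminant $2^6,3^4,5^2$ respectively.
\item {\rm (See \cite[Section 4]{N1})} The coinvariant lattice of $\sigma$ is algebraic, negative definite and without roots. Conversely, an isometry of finite order of the second cohomology of a K3 surface whose coinvariant lattice has these properties is conjugate, under the Weyl group, to the action of a symplectic automorphism.
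\end{enumerate}
\end{theorem}

The lattices $\Lambda^{(2)}$, $\Lambda^{(3)}$, $\Lambda^{(5)}$ and $U^{\oplus3}$ are unique in their genera \cite[Corollary 1.13.3]{N2}. The next statement is due to Nikulin for $p=2$, see \cite[Proposition 2.1]{Ma}.

\begin{proposition}\label{prop: quotient}
Let $p\in\{2,3,5\}$ and let $T$ be a Hodge lattice. Every primitive embedding $T\subset\Lambda^{(p)}$ is induced by a symplectic automorphism of order $p$ of $X(T)$. For every such automorphism, the resolved quotient $Y$ has
\begin{equation}\label{eq: quotient}
T_Y\simeq\big((T\otimes\Q)\cap\Lambda^{(p)*}\big)(p).
\end{equation}
\end{proposition}
\proof The primitive embedding of $T$ in the K3 lattice is unique, and the Weyl group acts trivially on $T$. So the first assertion follows from Theorem \ref{thm: recap symplectic}(3).

Let $\pi:X(T)\dra Y$ be the quotient map, and let $x\mapsto\bar x$ be the orthogonal projection of $H^2(X(T),\Z)$ to $\Lambda^{(p)}\otimes\Q$. By unimodularity the image of the projection is $\Lambda^{(p)*}$. The map $\pi_*$ factors through it, and
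$$\pi_*x\cdot\pi_*y=\sum_{i=0}^{p-1}x\cdot\sigma^iy=p\,\bar x\cdot\bar y.$$
So the image of $\pi_*$ is isometric to $\Lambda^{(p)*}(p)$, whose discriminant is $2^6$, $3^4$ or $5^2$ up to sign. This image has finite index in the orthogonal complement of the exceptional curves. The two lattices have the same discriminant by Theorem \ref{thm: recap symplectic}(2), so they are equal. Since $T_Y$ is the primitive closure of $\pi_*T$, we obtain \eqref{eq: quotient}.\endproof

Over $\Z_3$ one has $A_2(-1)\simeq\langle1\rangle\oplus\langle3\rangle$. Put $D=\langle1\rangle^{\oplus2}$. Then
\begin{equation}\label{eq: Lambda3}
\Lambda^{(3)}\otimes\Z_3\simeq (U\oplus D)\oplus(U^{\oplus2}\oplus D)(3).
\end{equation}
The lattice $D$ represents every unit of $\Z_3$ and is anisotropic modulo $3$.

\subsection{The criterion}

\subsubsection{Necessity of the conditions}

\begin{lemma}\label{lem: prime to p}
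Let $f:Y\dra X$ be a dominant map of K3 surfaces of degree $d$ prime to $p$. Then $T_Y\otimes\Z_p\simeq T_X(d)\otimes\Z_p$.
\end{lemma}
\proof The maps $f^*:T_X\to T_Y$ and $f_*:T_Y\to T_X$ are isomorphisms over $\Q$, and $f_*f^*=d$. So they are isomorphisms over $\Z_p$, and $f^*$ multiplies the form by $d$.\endproof

\begin{lemma}\label{lem: quotients satisfy C}
Let $p\in\{3,5\}$. Every primitive nondegenerate sublattice $S$ of rank $4$ of $\Lambda^{(p)*}(p)\otimes\Z_p$ satisfies $(C_p)$.
\end{lemma}
\proof Write the ambient lattice as $M=M'\oplus M''(p)$, with $M'$ and $M''$ unimodular. Let $I$ and $K$ be the image and the kernel of the projection $S/pS\to M'/pM'$. As $S$ is primitive, $K$ is a subspace of $M''/pM''$, and $\dim I+\dim K=4$. The form of $S$ modulo $p$ is the pullback of the form of $I$. If $s,s'\in S$ reduce to elements $b,b'$ of $K$, then $(s\cdot s')/p$ is congruent modulo $p$ to the product of $b$ and $b'$ in $M''/pM''$.

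If $p=3$, then $M'=U^{\oplus2}\oplus D$ and $M''=U\oplus D$. Suppose that $(C_3)$ fails, so that the form of $S$ vanishes modulo $9$. Then $I$ and $K$ are totally isotropic. This gives $\dim I\leq2$ and $\dim K\leq1$, a contradiction.

If $p=5$, then $M'=U^{\oplus2}$ and $M''=U$. If $\dim I\geq3$, then $I$ contains a hyperbolic plane, so $S$ contains $U$ and hence $U(5)$. Otherwise $K=M''/5M''$. Then two vectors of $S$ have the Gram matrix of $U(5)$ modulo $25$, and by Hensel's lemma they span a copy of $U(5)$.\endproof

\begin{proposition}\label{prop: preserved}
Let $f:Y\dra X$ be a Galois or a Jacobian map, with $\rho(Y)\in\{17,18\}$, and let $p$ be odd. If $Y$ satisfies $(C_p)$, so does $X$.
\end{proposition}
\proof For a Jacobian map, $T_X$ is an overlattice of $T_Y$ by Theorem \ref{thm: recap torsors}.

Let $f$ be Galois. Its group acts on $Y$ by symplectic automorphisms. Let $P$ be a Sylow $p$-subgroup and let $Z$ be the minimal resolution of $Y/P$. The degree of $Z\dra X$ is prime to $p$, so by Lemma \ref{lem: prime to p} it suffices to show that $Z$ satisfies $(C_p)$. This is clear if $P$ is trivial.

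Otherwise $T_Y$ embeds in $\Lambda^{(p)}$. The signature of $\Lambda^{(7)}$ is $(3,1)$, so $p\in\{3,5\}$. If $\rho(Y)=17$, then $\Lambda^{(p)}\otimes\Z_p$ would contain $U^{\oplus2}$. This is impossible: the quotient of $\Lambda^{(p)}\otimes\F_p$ by its radical is $U$ for $p=5$, and it is $U\oplus D\not\simeq U^{\oplus2}$ for $p=3$. So $\rho(Y)=18$. Since $P$ has a normal subgroup of index $p$, the surface $Z$ is the resolved quotient of a K3 surface by a symplectic automorphism of order $p$. We conclude by Proposition \ref{prop: quotient} and Lemma \ref{lem: quotients satisfy C}.\endproof

\subsubsection{Local constructions}
Let $p\in\{2,3,5\}$. For two $\Z_p$-lattices we write $S\mv S'$ if there is a primitive embedding $S\subset\Lambda^{(p)}\otimes\Z_p$ such that
$$S'\simeq\big((S\otimes\Q)\cap(\Lambda^{(p)}\otimes\Z_p)^*\big)(p).$$
Write $\Lambda^{(p)}\otimes\Z_p=L'\oplus L''(p)$, with $L'$ and $L''$ unimodular. If $N'\subset L'$ and $N''\subset L''$ are primitive, then
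\begin{equation}\label{eq: move}
N'\oplus N''(p)\ \mv\ N'(p)\oplus N''.
\end{equation}

\begin{proposition}\label{prop: local}
Let $T$ be a Hodge lattice of rank $n$ such that $T\otimes\Q$ embeds in $U^{\oplus3}\otimes\Q$. Assume either that $p=2$ and $n\in\{4,5\}$, or that $p\in\{3,5\}$, $n=4$ and $(C_p)$ holds. Then there is a chain
$$S_0\mv S_1\mv\cdots\mv S_m\subset T_p$$
in which $S_0$ embeds primitively in $U^{\oplus3}\otimes\Z_p$ and $S_m$ has finite index in $T_p$.
\end{proposition}
\proof \emph{The case $p=5$.} The lattice $T_5$ contains $U(5)\oplus M$ for some $M$ of rank $2$. Here $L'=U$ and $L''=U^{\oplus2}$, so Lemma \ref{lem: hyperbolic} and \eqref{eq: move} give $U\oplus M(5)\mv U(5)\oplus M$.

\emph{The case $p=3$.} Choose $x\in T_3$ with $x^2=3^\varepsilon u$, where $\varepsilon\in\{0,1\}$ and $u$ is a unit. The space $T\otimes\Q$ is isotropic, since it meets every maximal isotropic subspace of $U^{\oplus3}\otimes\Q$. By Witt cancellation, $x^\perp\otimes\Q_3$ represents $-x^2$. Hence $T_3$ contains
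$$\langle3^\varepsilon u\rangle\oplus\langle-3^mu\rangle\oplus M$$
for some $m\equiv\varepsilon\bmod2$ and some $M$ of rank $2$. For $0\leq j\leq m$, let $\varepsilon_j\in\{0,1\}$ be the parity of $j$, and put
$$S_j=\langle3^{\varepsilon_j}u\rangle\oplus\langle-3^ju\rangle\oplus M(3^{m-j}).$$
Then $S_m\subset T_3$ and $S_0\simeq U\oplus M(3^m)$. For $j<m$ we obtain $S_j\mv S_{j+1}$ from \eqref{eq: move}, with
$$
\begin{array}{lll}
N'=\langle u\rangle\oplus\langle-3^ju\rangle,&N''=M(3^{m-j-1})&\mbox{if $j$ is even},\\[2pt]
N'=\langle-3^ju\rangle,&N''=\langle u\rangle\oplus M(3^{m-j-1})&\mbox{if $j$ is odd}.
\end{array}
$$
The required primitive embeddings exist by \eqref{eq: Lambda3}: we put $\langle u\rangle$ in $D$, $\langle-3^ju\rangle$ in $U$ and $M(3^{m-j-1})$ in $U^{\oplus2}$.

\emph{The case $p=2$} (cf. \cite{N3}). Here $L'=U^{\oplus3}$ and $L''\simeq U^{\oplus4}$. Let $S$ be an even lattice with a basis $\{t_i\}_{i\in I}\cup\{t_j\}_{j\in J}$, where $|I|\leq3$ and $|J|\leq4$. Assume that the products $t_i\cdot t_j$ with $i\in I$, $j\in J$ are even, and that the $t_j$ span $N(2)$ for an even lattice $N$. Let $w_j$ be the images of the $t_j$ under a primitive embedding $N(2)\subset L''(2)$. With the notation of Lemma \ref{lem: hyperbolic}, the map
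$$t_i\mapsto e_i+\sum_{k\in I}c_{ik}f_k,\qquad t_j\mapsto w_j+\sum_{k\in I}(t_k\cdot t_j)f_k$$
is a primitive embedding of $S$ in $L'\oplus L''(2)$. It gives
\begin{equation}\label{eq: dyadic}
S\ \mv\ \big\langle t_i\ (i\in I),\ \tfrac12t_j\ (j\in J)\big\rangle(2).
\end{equation}

Suppose now that $S(1/2)$ is even, and let $t_1,\ldots,t_n$ be any basis of $S$. Apply \eqref{eq: dyadic} with $J=\{4,\ldots,n\}$, and apply it again to the new basis with $J=\{2,3\}$. The hypotheses hold both times, and the result is
$$\big\langle t_1,\tfrac12t_2,\ldots,\tfrac12t_n\big\rangle(4)\simeq\langle2t_1,t_2,\ldots,t_n\rangle.$$
So every sublattice of index $2$ of $S$ can be reached from $S$. By induction, so can every sublattice of finite index.

Finally, embed $T(1/2)\otimes\Q_2$ in $U^{\oplus3}\otimes\Q_2$, and let $S_0$ be its intersection with $U^{\oplus3}\otimes\Z_2$. Then $S_0\mv S_0(2)$ by \eqref{eq: move}, and from $S_0(2)$ we reach $S_0(2)\cap T_2$.\endproof

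\subsubsection{The main theorem}

\begin{theorem}\label{thm: elementary}
For a K3 surface $X$ the following are equivalent:
\begin{enumerate}
\item there is an elementary tower from a Kummer surface to $X$;
\item $T_X\otimes\Q$ embeds in $U^{\oplus3}\otimes\Q$, and $(C_p)$ holds for every odd prime $p$.
\end{enumerate}
\end{theorem}
\proof $(1)\Rightarrow(2)$ A Kummer surface satisfies (2) by Theorem \ref{thm: recap Kummer}(1). A dominant map only rescales the form on $T_X\otimes\Q$, so it preserves the first condition. The conditions $(C_p)$ are preserved by Proposition \ref{prop: preserved}.

$(2)\Rightarrow(1)$ If $\rho(X)\geq19$, we apply Lemma \ref{lem: hyperbolic}(1) and Theorem \ref{thm: recap Kummer}(2). For the other cases we first globalize Proposition \ref{prop: local}. Let $T$ and $p$ satisfy its hypotheses. If $p=5$, assume also that $T$ is good at every $\ell\neq5$.

Let $T^m\subset T$ be the sublattice which equals $S_m$ at $p$ and $T$ at the other primes. For $j<m$, let $T^j\subset T^{j+1}(1/p)\otimes\Q$ be the lattice which equals $S_j$ at $p$ and $T^{j+1}(1/p)$ at the other primes. All of these are Hodge lattices, with the period of $T$.

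For $\ell\neq p$, the lattice $T^j_\ell$ embeds primitively in $\Lambda^{(p)}\otimes\Z_\ell$. Indeed, for $p=2,3$ the latter is even and unimodular of rank at least $2n+2$, so it contains $U^{\oplus n}$. For $p=5$ it is $U^{\oplus3}$, and $T^j$ is good at $\ell$. Lemma \ref{lem: local global} and Proposition \ref{prop: quotient} now give Galois maps $X(T^j)\dra X(T^{j+1})$. With Theorem \ref{thm: recap Kummer}(3) we obtain an elementary tower $X(T^0)\dra X(T)$. The lattice $T^0$ is good at $p$, and at each other prime it is $T$ with the form multiplied by a unit.

Starting from $T_X$, apply this construction with $p=2$. If $\rho(X)=18$, apply it next with $p=3$ and then with $p=5$; at the last stage the lattice is good at every $\ell\neq5$, as required. We obtain an elementary tower $X(S)\dra X$ in which $S$ is good at every prime. By Lemma \ref{lem: local global}, $S$ embeds primitively in $U^{\oplus3}$. By Theorem \ref{thm: recap Kummer}(2), there is a map of degree $2$ from a Kummer surface to $X(S)$.\endproof

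\section{Surfaces with a Hodge isometry of order 3}\label{sec: Eisenstein}

In this section $\zeta$ is a primitive third root of unity and $\OO=\Z[\zeta]$. A Hodge isometry of order $3$ of a Hodge lattice has no nonzero fixed vector, so it makes the lattice a free $\OO$-module. We prove the following theorem.

\begin{theorem}\label{thm: Eisenstein}
Let $X$ be a K3 surface with $\rho(X)=18$. Assume that $T_X\otimes\Q$ embeds in $U^{\oplus3}\otimes\Q$ and that $T_X$ has a Hodge isometry of order $3$. Then there is a Hodge lattice $S\subset T_X\otimes\Q$ such that:
\begin{enumerate}
\item $S$ is good at every prime $p\equiv1\bmod3$ and equals $T_X$ at all the other primes;
\item there is a fibred map $X(S)\dra X$.
\end{enumerate}
In particular, if $X$ satisfies $(C_p)$ for the odd primes $p\not\equiv1\bmod3$, there is a classical tower from a Kummer surface to $X$.
\end{theorem}

\subsection{The elliptic fibration}

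\begin{proposition}\label{prop: j=0}
Let $T$ be an isotropic Hodge lattice of rank $4$ with a Hodge isometry of order $3$. Then $X(T)$ has an elliptic fibration with a section and with constant invariant $j=0$.
\end{proposition}
\proof The form of $T$ is the trace of a Hermitian form $h$ with values in $\theta^{-1}\OO$, where $\theta=\sqrt{-3}$. Choose an $\OO$-basis $u_1,u_2$ with $u_1^2=0$, and write $h(u_2,u_1)=c/\theta$. Here $c\neq0$, so after adding a multiple of $u_1$ to $u_2$ we may assume $u_2^2\leq-2$.

Let $H=\OO h_1\oplus\OO h_2$, with $h(h_i,h_i)=0$ and $h(h_2,h_1)=1/\theta$. As a lattice $H$ is $U^{\oplus2}$. We make $E_8(-1)$ an $\OO$-module by means of an isometry of order $3$ without fixed vectors. Choose a root $r\in E_8(-1)$ and a vector $w\in E_8(-1)$ with $w^2=u_2^2+2$. Then
$$u_1\mapsto(h_1,0,0),\qquad u_2\mapsto(ch_2,r,w)$$
defines an $\OO$-linear isometric embedding of $T$ in $H\oplus E_8(-1)^{\oplus2}$. It is primitive, because $\OO r\simeq A_2(-1)$ has no proper even overlattice.

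We identify $H^2(X(T),\Z)$ with $U\oplus H\oplus E_8(-1)^{\oplus2}$ accordingly. Let $g$ be the isometry which is the identity on the first summand $U$ and multiplication by $\zeta$ on the others. This summand is algebraic. After changing the identification by the Weyl group, we may assume that one of its primitive isotropic vectors $F$ is nef. Then $|F|$ is an elliptic fibration, and it has a section because $F$ has product $1$ with an algebraic class.

The period of $X(T)$ lies in an eigenspace of $g$. Consider the small deformations of $X(T)$ whose period stays in this eigenspace. The fibration $|F|$ deforms with them. A very general one, $X'$, has N\'eron--Severi lattice $U$, so all its fibres are irreducible. By the Torelli theorem, $g$ is induced by an automorphism $\sigma$ of $X'$, which preserves the fibration and its section. The Lefschetz formula shows that the fixed locus of $\sigma$ has Euler number $2+2-10=-6$.

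If $\sigma$ acted nontrivially on the base, its fixed locus would lie in two fibres. It would then consist of points and smooth elliptic curves, and its Euler number would be nonnegative. So $\sigma$ is an automorphism of order $3$ of the generic fibre which fixes the origin. Hence $j=0$ on $X'$, and by continuity $j=0$ on $X(T)$.\endproof

\subsection{Two torsors and the map between them}

\proof[Proof of Theorem \ref{thm: Eisenstein}] Put $T=T_X$ and let $p\equiv1\bmod3$. Then $\OO\otimes\Z_p\simeq\Z_p\times\Z_p$, and $T_p=W_1\oplus W_2$ is the sum of the two eigenlattices of $\zeta$. They are totally isotropic, of rank $2$. Choose bases $e_1,e_2$ of $W_1$ and $f_1,f_2$ of $W_2$ such that
$$e_1\cdot f_1=p^{a},\qquad e_2\cdot f_2=p^{b},\qquad e_1\cdot f_2=e_2\cdot f_1=0,\qquad a\leq b.$$
The exponent $a=a_p$ vanishes for almost all $p$. Put $e=p^{-a}e_1$.

Let $T'\supset T$ be the lattice with $T'_p=\langle e,e_2,f_1,f_2\rangle$ at these primes and $T'_\ell=T_\ell$ at the others. It is even, isotropic and stable under $\OO$. By Proposition \ref{prop: j=0}, the surface $J=X(T')$ has an equation $y^2=x^3+B(t)$.

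The automorphism $x\mapsto\zeta x$ multiplies the $2$-form of $J$ by $\zeta$. A Hodge endomorphism of $T'$ is determined by its action on the period, so this automorphism acts on $T'$ as $\zeta^{\pm1}$. The ring $\OO$ acts on the generic fibre of $J$, and hence on its Tate--Shafarevich group $\Hom(T',\Q/\Z)$. The isomorphism of Theorem \ref{thm: recap torsors} is compatible with the automorphism. So, after conjugating the action on the fibre if necessary, $\gamma\in\OO$ sends $\alpha$ to $\alpha\circ\gamma$. For $\gamma\neq0$, pushing out a torsor along the isogeny $\gamma$ gives a fibred map
\begin{equation}\label{eq: CM map}
J_\alpha\dra J_{\alpha\circ\gamma}
\end{equation}
of degree $\gamma\bar\gamma$.

We define $\alpha$ by its $p$-primary components. They are zero for $p\not\equiv1\bmod3$, and otherwise
$$\alpha(e)=\alpha(f_2)=p^{-a},\qquad\alpha(e_2)=\alpha(f_1)=0.$$
Since $\OO$ is a principal ideal domain, there is $\gamma\in\OO$ which, for every $p\equiv1\bmod3$, acts on $W_1$ as a unit and on $W_2$ as $p^{a}$ times a unit. At such a prime, $\alpha\circ\gamma$ vanishes on $e_2,f_1,f_2$ and has order $p^a$ on $e$. Therefore $\ker(\alpha\circ\gamma)=T$, and $J_{\alpha\circ\gamma}\simeq X$.

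Let $S=\ker\alpha$, so that $J_\alpha\simeq X(S)$. For $p\equiv1\bmod3$, the lattice $S_p$ contains $e-f_2$ and $f_1$, which span a copy of $U$. At the other primes $S$ equals $T$. This proves (1), and \eqref{eq: CM map} gives (2). The last assertion follows from Theorem \ref{thm: elementary} applied to $X(S)$.\endproof

Corollary \ref{cor: Shafarevich} follows from Theorems \ref{thm: elementary}, \ref{thm: Eisenstein} and \ref{thm: recap Kummer}(4).

\section{Fibred maps and large primes}\label{sec: large}

The construction of Section \ref{sec: Eisenstein} needs a prime which splits in a field of complex multiplication. We show that, for large primes, no fibred map can destroy $(C_p)$ in any other situation.

\begin{theorem}\label{thm: large primes}
Let $Y\dra X$ be a classical tower with $\rho(X)\in\{17,18\}$, and let $p\geq29$ be a prime. Assume that $p$ is inert in each of the fields $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ which embeds in $\End_{\rm Hdg}(T_X\otimes\Q)$. If $Y$ satisfies $(C_p)$, for instance if $Y$ is a Kummer surface, then $X$ satisfies $(C_p)$.
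\end{theorem}
\proof All the surfaces in the tower have the same Picard number and the same field of Hodge endomorphisms. By Proposition \ref{prop: preserved}, it suffices to treat one fibred map $Y\dra X$. Let $h:\PP^1\to\PP^1$ be the induced map of the bases, and let $Z$ be the minimal model of the pullback of $X$ by $h$. The map factors as $Y\dra Z\dra X$. Since $Z$ lies between two K3 surfaces, it has $\kappa=0$, $q=0$ and $p_g=1$. So $Z$ is a K3 surface, with a genus one fibration over the base of $Y$.

\emph{Step 1: a K3 surface with $\rho\leq18$ and four fibres of type $I_0^*$ satisfies $(C_p)$.} Its Jacobian is the Kummer surface of a product of elliptic curves. Hence $\rho=18$, and the transcendental lattice is the kernel of some $\alpha:U(2)^{\oplus2}\to\Q/\Z$. Over $\Z_p$ this kernel contains a primitive sublattice of corank $1$ of $U^{\oplus2}$. By Lemma \ref{lem: hyperbolic}(2) it contains $U$.

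\emph{Step 2: $Z$ satisfies $(C_p)$.} The map $Y\dra Z$ induces an isogeny $\psi$ between the Jacobians of the generic fibres. If their monodromy is $\{\pm1\}$, then $Z$ has four fibres of type $I_0^*$ and Step 1 applies.

Otherwise we claim that the Jacobian of the generic fibre of $Y$ has no subgroup of order $p$ which is stable under monodromy. If the fibration is not isotrivial, its $j$-map would factor through $X_0(p)$. It would have degree at least $p+1$, whereas its degree is at most $24$. If the fibration is isotrivial, the monodromy has order $3$, $4$ or $6$, and it generates the ring of integers of $K=\Q(\sqrt{-3})$ or $K=\Q(\sqrt{-1})$. The roots of unity of $K$ act on the Jacobian fibration and multiply its $2$-form faithfully, so $K$ embeds in $\End_{\rm Hdg}(T_X\otimes\Q)$. Then $p$ is inert in $K$, and again there is no stable subgroup.

It follows that $\psi=\varphi\circ[p^k]$, where the degree of $\varphi$ is prime to $p$. Write $Y=J_\alpha$. The map factors as $J_\alpha\dra J_{p^k\alpha}\dra Z$. The first arrow replaces $\ker\alpha$ by the overlattice $\ker(p^k\alpha)$, and Lemma \ref{lem: prime to p} applies to the second.

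\emph{Step 3: $X$ satisfies $(C_p)$.} By Step 1 and Lemma \ref{lem: prime to p}, it suffices to show that either $\deg h\leq24$ or $X$ has four fibres of type $I_0^*$. If the fibration is not isotrivial, then $\deg h$ divides the degree of the $j$-map of $Z$, which is at most $24$.

Assume that it is isotrivial. Near a fibre of $X$ with Euler number $e$, the integrals of the $2$-form over the cycles of the fibres are of the form $t^{-e/12}dt$, up to a unit. Suppose that $h$ has ramification index $r$ at a point over $t=0$, and that the corresponding fibre of $Z$ has Euler number $e'$. The $2$-form of $X$ pulls back to that of $Z$, so
$$r(12-e)=12-e'\leq12.$$
If some singular fibre has $e<6$, then $r=1$ at every point over it. So $Z$ has at least $\deg h$ singular fibres, and $\deg h\leq24$. Otherwise every singular fibre has $e\in\{6,8,9,10\}$, and these numbers add up to $24$. With three singular fibres we would have $\rho(X)\geq2+\sum(e-2)=20$. So there are four singular fibres, all of type $I_0^*$.\endproof

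\section{Examples: the lattices $T_A(n)$}\label{sec: examples}

For an Abelian surface $A$ and an integer $n\geq1$, let $X_n(A)=X(T_A(n))$. By Theorem \ref{thm: recap Kummer}(4), $X_n(A)$ always dominates $Km(A)$. By the same theorem, if $X_n(A)$ is dominated by some Kummer surface, then it is dominated by $Km(A)$, and hence by $A$.

\begin{corollary}\label{cor: examples}
Let $E$ and $F$ be non-isogenous elliptic curves.
\begin{enumerate}
\item If $\rho(A)=1$, there is an elementary tower from a Kummer surface to $X_n(A)$ if and only if $n$ is a power of $2$.
\item There is an elementary tower from a Kummer surface to $X_n(E\times F)$ if and only if the odd part of $n$ divides $15$.
\item If $j(E)=0$, then $E\times F$ dominates $X_n(E\times F)$ for every $n=2^a3^b5^cm$, where $b,c\leq1$ and all the prime factors of $m$ are congruent to $1$ modulo $3$.
\item Assume that $\rho(A)=1$, or that $A=E\times F$ and neither factor has complex multiplication. If $n$ has a prime factor $p\geq29$, there is no classical tower from a Kummer surface to $X_n(A)$.
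\end{enumerate}
\end{corollary}
\proof The lattice $T_A(n)$ is good at the primes which do not divide $n$, and it contains no copy of $U$ at the primes which do. This proves (1). For $A=E\times F$ we have $T_A(n)=U(n)^{\oplus2}$. So $(C_3)$ means $9\nmid n$ and $(C_5)$ means $25\nmid n$, which proves (2). If $j(E)=0$, the automorphism of order $3$ of $E$ acts on $T_A=H^1(E,\Z)\otimes H^1(F,\Z)$, and (3) follows from Theorem \ref{thm: Eisenstein}.

In (4) the field $\End_{\rm Hdg}(T_A\otimes\Q)$ contains no imaginary quadratic field: in the first case the rank of $T_A$ is odd, and in the second case the field is $\Q$. So Theorem \ref{thm: large primes} applies.\endproof

\begin{remark}{\rm
Kuwata's surfaces $F^{(n)}$, $1\leq n\leq6$, are the K3 surfaces obtained by cyclic base change from Inose's fibration on $X_1(E\times F)$. By a result of Shioda their transcendental lattices are $T_{E\times F}(n)$, see \cite[Section 2]{KK}. Corollary \ref{cor: examples}(2) shows that all six fit in a diagram
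$$Km(E\times F)\dra F^{(n)}\dra Km(E\times F).$$
For $n=1$ this is the sandwich of \cite{Sh}.}
\end{remark}

\begin{remark}{\rm
The surfaces of Corollary \ref{cor: examples}(4) dominate $Km(A)$. So one of two things happens. Either the existence of a dominant rational map is not a symmetric relation between K3 surfaces, or there are dominant maps from Kummer surfaces to these surfaces which are not classical towers. In the first case Shafarevich's question has a negative answer already in Picard number 17 or 18. We do not know which case occurs.}
\end{remark}

\begin{thebibliography}{OM}

\bibitem[Ch]{Ch} X. Chen, {\it Self rational maps of K3 surfaces}, arXiv:1008.1619.

\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, {\it Generalized Shioda--Inose structures of order 3}, arXiv:2209.10141.

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, {\it Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra {\bf 318} (2007), 323--350.

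\bibitem[H]{H} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[I]{I} H. Inose, {\it Defining equations of singular K3 surfaces and a notion of isogeny}, Proceedings of the International Symposium on Algebraic Geometry, Kinokuniya, 1978, 495--502.

\bibitem[JS]{JS} P. Engel, J. Hotchkiss, K. Kemboi, L. Marquand, A. Perry, S. Schreieder, {\it Open problems in algebraic geometry arising from AI-assisted exploration}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[KK]{KK} A. Kumar, M. Kuwata, {\it Elliptic K3 surfaces associated with the product of two elliptic curves: Mordell--Weil lattices and their fields of definition}, arXiv:1409.2931.

\bibitem[Ma]{Ma} S. Ma, {\it On K3 surfaces which dominate Kummer surfaces}, Proc. Amer. Math. Soc. {\bf 141} (2013), 131--137; arXiv:0905.4107.

\bibitem[Mo]{Mo} D. R. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. {\bf 75} (1984), 105--121.

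\bibitem[N1]{N1} V. V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. {\bf 38} (1979), 75--137.

\bibitem[N2]{N2} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[N3]{N3} V. V. Nikulin, {\it On rational maps between K3 surfaces}, in: Constantin Carath\'eodory: an international tribute, World Scientific, 1991, 964--995.

\bibitem[OM]{OM} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem[OA]{OA} OpenAI, {\it The rational Hodge conjecture for products of K3 surfaces}, preprint, 2026, github.com/openai/math.

\bibitem[Sh]{Sh} T. Shioda, {\it Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A {\bf 82} (2006), 137--140.

\bibitem[SI]{SI} T. Shioda, H. Inose, {\it On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

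\end{thebibliography}

\end{document}
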